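\documentclass[12pt]{article}
\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cP}{{\mathcal P}}
\numberwithin{equation}{section}

\title{Entire solutions of a supercritical semilinear heat equation:
a proof by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}{\small
{\bfseries Abstract.}
Pol\'a\v cik and Quittner proved that positive bounded radial solutions of
$u_t=\Delta u+u^p$ on $\R^N\times\R$ are independent of time if $N>10$ and
$p$ exceeds the Lepin exponent $p_L=1+6/(N-10)$. We give a short proof which
needs only the maximum principle and interior parabolic estimates. Two explicit
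differential inequalities place the solution below the singular steady state.
This forces the solution to be convex in time, hence stationary. The proof also
covers $p=p_L$. As a by-product, it shows that positive bounded radial backward
self-similar profiles are constant for all $p\ge p_L$.}
\end{quote}

\tableofcontents

%-----------------------------------------------------------------
\section{Introduction}

Rescaling a solution of a parabolic equation near a singularity often produces,
in the limit, a solution defined for all times. Liouville-type theorems for such
entire solutions are therefore a basic tool in the study of blowup. This paper
deals with positive classical solutions of
\begin{equation}\label{eq-entire}
u_t=\Delta u+u^p,\qquad x\in\R^N,\ t\in\R,
\end{equation}
where $p>1$. Radial solutions are written as $u=u(r,t)$, $r=|x|$.

The answer to the Liouville problem depends on the position of $p$ relative to
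the Sobolev, Joseph--Lundgren, and Lepin exponents. For $N>10$ these are
$$
p_S:=\frac{N+2}{N-2}\ <\ p_{JL}:=1+\frac4{N-4-2\sqrt{N-1}}\ <\
p_L:=1+\frac6{N-10},
$$
and for $N\le10$ one puts $p_{JL}=p_L=\infty$. If $p<p_S$, then
\eqref{eq-entire} has no positive solution \cite{Q21}. If $p\ge p_S$, it has
positive bounded radial steady states, as well as the singular steady state
$$
\phi_\infty(r):=\ell^{1/(p-1)}r^{-m},\qquad
m:=\frac2{p-1},\quad \ell:=m(N-2-m).
$$
For $p_S\le p<p_L$, Fila and Yanagida \cite{FY11} found positive bounded radial
entire solutions which are not stationary. For $p>p_{JL}$, Pol\'a\v cik and
Yanagida \cite{PY05} showed that a solution lying between a positive radial
steady state and $\phi_\infty$ must be stationary. The following theorem
requires no such bounds.

\begin{theorem}\label{thm-main}
Let $N>10$ and $p\ge p_L$. If $u$ is a positive, bounded, radial solution of
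\eqref{eq-entire}, then $u_t\equiv0$.
\end{theorem}

For $p>p_L$ this is the main theorem of Pol\'a\v cik and Quittner \cite{PQ21};
the case $p=p_L$ is left open there. Their proof takes place in backward
similarity variables. A universal bound, a Lyapunov functional, and the
classification of self-similar profiles, in particular Mizoguchi's nonexistence
theorem \cite{M09}, identify the backward limit of the solution as
$\phi_\infty$. Radial monotonicity, intersection comparison, and a grow-up
theorem from \cite{PY03} then give $u<\phi_\infty$. The last step is a spectral
analysis of the rescaled equation near $\phi_\infty$, combined with results of
\cite{PY05}.

Our purpose is to give a proof which uses none of these ingredients. We stay in
the original variables and apply the maximum principle to three explicit
expressions in $u$ and its derivatives. The only facts taken from the literature
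are the interior $L^q$ and Schauder estimates for linear parabolic equations
and, when $p=p_L$, the strong maximum principle (see \cite{L96}).

The techniques have well-known predecessors. The first expression is of the type
introduced by Li and Yau \cite{LY86} and adapted to the equation
$u_t=\Delta u+u^p$, for small $p$, in \cite{CCK15,CCM22}. The second is an
auxiliary function in the spirit of Friedman and McLeod \cite{FM85}. It contains
a parameter, which we decrease as in Serrin's sweeping method. The third step is
closest to the work of Sourdis \cite{S19}, who compares $u_t$ with a positive
supersolution of the linearized equation, assuming $|u|\le\phi_\infty$ and an
asymptotic condition on $u$ as $|x|\to\infty$. We make such a comparison for
$u_{tt}$ instead. The estimate is then only one-sided, but for $p\ge p_L$ no
asymptotic condition is needed.

Section~\ref{sec-pre} contains two elementary lemmas and the a priori estimates.
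Theorem~\ref{thm-main} is proved in Section~\ref{sec-proof}. In
Section~\ref{sec-further}, which is not needed for that proof, the same argument
is applied to self-similar solutions.

%-----------------------------------------------------------------
\section{Preliminaries}\label{sec-pre}

From now on $N>10$ and $p\ge p_L$. Equivalently,
$$\nu:=2(N-10-3m)\ge0.$$
We write $Q_T:=(0,\infty)\times(-\infty,T)$ for $T\le\infty$, $Q:=Q_\infty$, and
$$D:=r\partial_r,\qquad \cL_k:=r^2\partial_t-D^2-kD\quad(k\in\R).$$
Positive solutions $u$ are smooth. If $u$ is radial, then $w:=u/\phi_\infty$
solves
\begin{equation}\label{eq-w}
\cL_aw=f(w),\qquad a:=N-2-2m>8,\quad f(w):=\ell(w^p-w).
\end{equation}
The Lepin exponent enters through the function
\begin{equation}\label{def-V}
V(w):=f'(w)+16-4a=p\ell(w^{p-1}-1)-\nu.
\end{equation}

\subsection{Two maximum principles}

The first lemma is a parabolic version of the Omori--Yau principle.

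\begin{lemma}\label{lem-max}
Let $k\in\R$ and let $\psi\in C^2(Q_T)$ be bounded above. Then there is a
sequence of points of $Q_T$ along which $\psi\to\sup\psi$ and
$\liminf\cL_k\psi\ge0$.
\end{lemma}

\begin{proof}
Given $\eps>0$, choose $(r_0,t_0)$ with $\psi(r_0,t_0)>\sup\psi-\eps$. The
function
$$\psi(r,t)-\eps\log^2(r/r_0)-\eps(t_0-t)/r_0^2,\qquad r>0,\ t\le t_0,$$
is smaller than $\psi(r_0,t_0)$ if $|\log(r/r_0)|\ge1$ or $t\le t_0-r_0^2$.
Hence it attains its maximum at a point with $|\log(r/r_0)|<1$. At that point
$\psi>\sup\psi-\eps$, $r^2\psi_t\ge-e^2\eps$, $|D\psi|\le2\eps$, and
$D^2\psi\le2\eps$. Now let $\eps\to0$.
\end{proof}

The second lemma uses the existence of the solution for all positive times.

\begin{lemma}\label{lem-curve}
Let $u$ be a positive bounded radial solution of \eqref{eq-entire}. Suppose that
$r^2w_t\ge\alpha Dw+g(w)$ in $Q$ for some constant $\alpha>0$ and some function
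$g$. Then $g\le0$ on the interval $(0,\sup w)$.
\end{lemma}

\begin{proof}
Let $0<c<w(r_0,t_0)$. The curve $r(t):=(r_0^2-2\alpha(t-t_0))^{1/2}$,
$t\ge t_0$, reaches $r=0$ in finite time. As it does so, $\xi(t):=w(r(t),t)$
tends to $0$, because $w\le Cr^m$. At the first time when $\xi=c$ we have
$0\ge r^2\xi'=r^2w_t-\alpha Dw\ge g(c)$.
\end{proof}

\subsection{A Li--Yau inequality and universal estimates}\label{subsec-est}

\begin{proposition}\label{prop-LY}
Let $u$ be a positive bounded radial solution of $u_t=\Delta u+u^p$ in
$\R^N\times(-\infty,T)$, $T\le\infty$. Then
$$
\Psi:=\frac p4\frac{u_r^2}u-u_{rr}-\frac12u^p
+\frac{N-1}2\,\frac{u-\phi_\infty}{r^2}\le0\quad\hbox{in }Q_T.
$$
Consequently,
\begin{equation}\label{est-LY}
r^2w_t\ge(N-1)\bigl(Dw-(m-\tfrac12)w-\tfrac12\bigr)+\tfrac\ell2w^p
\quad\hbox{in }Q_T.
\end{equation}
\end{proposition}

\begin{proof}
Put $n:=N-1$, $K:=u_{rr}-u_r^2/u$, and
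$$\cP:=\partial_t-\partial_r^2-\frac nr\partial_r+\frac{2n}{r^2}
=r^{-2}(\cL_{N-2}+2n).$$
The equation $u_t=u_{rr}+\frac nru_r+u^p$ and its first two $r$-derivatives give
\begin{align*}
\cP(u_r^2/u)&=(2p-1)u^{p-2}u_r^2-2K^2/u,\\
\cP u_{rr}&=pu^{p-1}K+p^2u^{p-2}u_r^2+2nu_r/r^3,\\
\cP u^p&=pu^{2p-1}-p(p-1)u^{p-2}u_r^2+2nu^p/r^2,\\
\cP(u/r^2)&=u^p/r^2+4u_r/r^3+(4N-10)u/r^4.
\end{align*}
The last identity also holds for $\phi_\infty$, where it reads
$\cP(\phi_\infty/r^2)=(\ell-4m+4N-10)\phi_\infty/r^4$. Adding up, we find
\begin{equation}\label{eq-Psi}
\begin{aligned}
\cP\Psi={}&-\frac p{2u}(K+u^p)^2-\frac{3p}4u^{p-2}u_r^2\\
&-\frac{n\phi_\infty}{2r^4}\bigl[\ell w^p-(4N-10)(w-1)+(\ell-4m)\bigr].
\end{aligned}
\end{equation}
The square bracket is nonnegative. For $w\le1$ this follows from
$\ell-4m=m(N-6-m)>0$. For $w>1$, the quotient $w^p/(w-1)$ is smallest at
$w=p/(p-1)$, so Bernoulli's inequality yields
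$$
\frac{\ell w^p}{w-1}\ge p\ell\Bigl(1-\frac1p\Bigr)^{1-p}\ge(2p-1)\ell
=4N-8+(\ell-4m)>4N-10 .
$$
Therefore $\cL_{N-2}\Psi\le-2n\Psi$.

Next, $\Psi$ is bounded above. Indeed, $|u_{rr}|\le C$ by interior estimates.
Extending $u$ evenly in $r$, we have $0<u(r+h,t)\le u+hu_r+Ch^2/2$ for all
$h\in\R$, whence $u_r^2\le2Cu$. Finally, $u<\phi_\infty$ for small $r$,
uniformly in $t$. Lemma~\ref{lem-max} now gives $\sup\Psi\le0$.

In particular, $u_t\ge\frac nru_r+\frac12u^p+\frac n{2r^2}(u-\phi_\infty)$.
Multiplying by $r^2/\phi_\infty$ and using $ru_r/\phi_\infty=Dw-mw$, we obtain
\eqref{est-LY}.
\end{proof}

Let now $u$ be a positive bounded radial solution of \eqref{eq-entire}.
Inequality \eqref{est-LY} has the form required in Lemma~\ref{lem-curve}, with
$g(c)>0$ for all large $c$. Hence $w\le C(N,p)$. The rescaled functions
\begin{equation}\label{rescale}
\tilde w(r,t):=w(r_0r,t_0+r_0^2t),\qquad (r_0,t_0)\in Q,
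\end{equation}
obey the same bound and solve \eqref{eq-w}. By interior estimates, they form a
bounded set in $C^{2+\theta,1+\theta/2}_{loc}(Q)$ for small $\theta>0$. So do
their time derivatives, since $\cL_a\tilde w_t=f'(\tilde w)\tilde w_t$ and $f'$
is locally H\"older continuous on $[0,\infty)$. Evaluating at $(1,0)$, we
conclude that
\begin{equation}\label{bounds}
w,\quad Dw,\quad r^4w_{tt}\quad\hbox{are bounded in }Q.
\end{equation}

%-----------------------------------------------------------------
\section{Proof of Theorem~\ref{thm-main}}\label{sec-proof}

Throughout this section, $u$ is a positive bounded radial solution of
\eqref{eq-entire}. The plan is as follows. We embed \eqref{est-LY}, slightly
weakened, in a family of linear differential inequalities $J_s\ge0$, and show
that the parameter $s$ can always be decreased unless $w\le1$. Once $w\le1$ is
known, the function $V(w)$ is nonpositive. As $V(w)$ is the zeroth order
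coefficient in the equation for $r^4w_{tt}$, the maximum principle then gives
$w_{tt}\ge0$.

Both steps use the time derivatives of \eqref{eq-w}. In view of the identity
$\cL_{a-2j}(r^j\varphi)=r^j(\cL_a+j^2-aj)\varphi$, they can be written as
\begin{align}
\cL_{a-4}(r^2w_t)&=(f'(w)+4-2a)\,r^2w_t,\label{eq-wt}\\
\cL_{a-8}(r^4w_{tt})&=V(w)\,r^4w_{tt}+f''(w)(r^2w_t)^2.\label{eq-wtt}
\end{align}

\subsection{Comparison with the singular steady state}

For $s\ge0$ define
\begin{gather*}
J_s:=r^2w_t-\alpha_sDw+\alpha_s\Lambda_s(w),\\
\alpha_s:=a-6+2s>0,\qquad \Lambda_s(w):=(s-4)(w-1)+s/p .
\end{gather*}
The constant $\alpha_s$ is chosen so that no term with $Dw$ is left over in the
next lemma, and the constant $s/p$ so that the sign of the remainder is visible.

\begin{lemma}\label{lem-J}
We have
\begin{equation}\label{eq-J}
\cL_{a-4}J_s=(V(w)-4s)J_s+\alpha_sR_s(w),
\end{equation}
where
$$R_s(w):=p\ell\,\Lambda_s(0)(w^{p-1}-1)(w-1)+(\nu+4s)\Lambda_s(w).$$
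\end{lemma}

\begin{proof}
Write $H:=r^2w_t=D^2w+aDw+f$. Then $\cL_{a-4}w=4Dw+f$. Since
$r^2(Dw)_t=DH-2H$, we also have
$$\cL_{a-4}Dw=4D^2w+f'Dw-2H=2H+(f'-4a)Dw-4f .$$
Together with \eqref{eq-wt}, these relations give
\begin{align*}
\cL_{a-4}J_s&=(f'+4-2a-2\alpha_s)H-\alpha_s(f'+16-4a-4s)Dw+\alpha_ssf\\
&=(V-4s)(J_s-\alpha_s\Lambda_s)+\alpha_ssf .
\end{align*}
By \eqref{def-V},
$$sf-(V-4s)\Lambda_s=\ell(w^{p-1}-1)(sw-p\Lambda_s)+(\nu+4s)\Lambda_s,$$
and this equals $R_s$ because $sw-p\Lambda_s(w)=p\Lambda_s(0)(w-1)$.
\end{proof}

\begin{proposition}\label{prop-below}
We have $w\le1$, that is, $u\le\phi_\infty$.
\end{proposition}

\begin{proof}
Let $s_0:=m+\frac72$. For $0\le s\le s_0$,
\begin{equation}\label{Lambda0}
\Lambda_s(0)=4-\frac{2s}{m+2}\ge\frac{2m+1}{m+2}>\frac12 .
\end{equation}
Moreover, $\alpha_{s_0}=N-1$ and
$\Lambda_{s_0}(w)=(m-\frac12)w+\Lambda_{s_0}(0)$. Thus \eqref{est-LY} implies
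$J_{s_0}\ge0$. By continuity, there is a smallest $s\in[0,s_0]$ such that
$J_s\ge0$ in $Q$.

Suppose that $M:=\sup w>1$. Lemma~\ref{lem-curve} with $g=-\alpha_s\Lambda_s$
gives $\Lambda_s(M)\ge0$. By \eqref{Lambda0}, the affine function $\Lambda_s$ is
then positive on $[0,M)$. In particular, $s=p\Lambda_s(1)>0$. Both terms of
$R_s$ are thus nonnegative on $[0,M]$; the first is positive for $w\ne1$ and the
second for $w=1$. Hence
\begin{equation}\label{Rpos}
\min_{[0,M]}R_s>0 .
\end{equation}
If $\inf J_s=0$, then Lemma~\ref{lem-max}, applied to $-J_s$, yields a sequence
along which $J_s\to0$ and $\limsup\cL_{a-4}J_s\le0$. This is incompatible with
\eqref{eq-J} and \eqref{Rpos}. So $\inf J_s>0$. Since $w$ and $Dw$ are bounded,
it follows that $J_\sigma\ge0$ for all $\sigma$ near $s$, contrary to the
minimality of $s>0$.
\end{proof}

\subsection{Convexity in time and completion of the proof}

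\begin{proof}[Proof of Theorem~\ref{thm-main}]
By \eqref{bounds}, the function $\psi:=-r^4w_{tt}$ is bounded. Since $f''>0$,
\eqref{eq-wtt} and \eqref{def-V} give
$$\cL_{a-8}\psi\le-\bigl[\nu+p\ell(1-w^{p-1})\bigr]\psi,$$
where both terms in the bracket are nonnegative by
Proposition~\ref{prop-below}. Suppose that $\sup\psi>0$, and let $(r_j,t_j)$ be
the sequence from Lemma~\ref{lem-max}. Then necessarily $\nu=0$ and
$w(r_j,t_j)\to1$. For $p>p_L$ this is already a contradiction.

For $p=p_L$, consider the functions \eqref{rescale} centered at $(r_j,t_j)$. By
Subsection~\ref{subsec-est}, a subsequence converges locally uniformly, together
with the first two time derivatives, to a solution $\bar w$ of \eqref{eq-w}. It
satisfies $0\le\bar w\le1$, $\bar w(1,0)=1$, and
$\bar w_{tt}(1,0)=-\sup\psi<0$. But the strong maximum principle gives
$\bar w\equiv1$ for $t\le0$, again a contradiction.

Thus $u_{tt}\ge0$. For each $r>0$, the function $u(r,\cdot)$ is convex and
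bounded on $\R$, hence constant.
\end{proof}

%-----------------------------------------------------------------
\section{A further result: self-similar solutions}\label{sec-further}

The following theorem is due to Mizoguchi \cite{M09} for $p>p_L$. It is stated
for $p=p_L$ in \cite{M10}, but a gap in that proof is reported in \cite{PQ21}.
The argument of Proposition~\ref{prop-below} covers both cases.

\begin{theorem}\label{thm-ss}
Let $N>10$ and $p\ge p_L$. Then every positive bounded radial solution of
\begin{equation}\label{eq-v}
\Delta v-\frac y2\cdot\nabla v-\frac v{p-1}+v^p=0,\qquad y\in\R^N,
\end{equation}
is constant.
\end{theorem}

\begin{proof}
Put $\rho:=r/\sqrt{-t}$. The function $u:=(-t)^{-1/(p-1)}v(\rho)$ satisfies the
hypotheses of Proposition~\ref{prop-LY} with $T=-1$, so $J_{s_0}\ge0$. The
identity \eqref{eq-J} is local and remains valid. Here $w=W(\rho)$ with
$W:=v/\phi_\infty$, and $r^2w_t=\frac12\rho^2DW$. Thus $J_s$ depends on $\rho$
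only, and
$$D^2W+(a-\rho^2/2)DW+f(W)=0 .$$
By uniqueness for this equation, a critical point of $W$ is either a
nondegenerate maximum with $W>1$ or a nondegenerate minimum with $W<1$. Also,
$W'>0$ for small $\rho>0$.

We claim that $W'>0$ on $(0,\infty)$. Otherwise, let $\rho_1$ be the first
critical point and $\rho_2$ the second one ($\rho_2:=\infty$ if there is none).
Then $M:=W(\rho_1)>1$ is the maximum of $W$ on $I:=(0,\rho_2)$, and $DW$ is
bounded on $I$ (by rescaling and interior estimates if $\rho_2=\infty$). Take
the smallest $s\in[0,s_0]$ with $J_s\ge0$ on $I$. Since
$\alpha_s\Lambda_s(M)=J_s(\rho_1)\ge0$, we obtain $s>0$ and \eqref{Rpos} as
before. If $\rho_2=\infty$, then Lemma~\ref{lem-max} again gives
$\inf_IJ_s>0$. If $\rho_2<\infty$, the same holds because
$J_s=\alpha_s\Lambda_s(W)>0$ at both ends of $I$, while \eqref{eq-J} excludes an
interior zero. This contradicts the minimality of $s$ and proves the claim.

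The claim says that $z:=mv+y\cdot\nabla v=2u_t(\cdot,-1)$ is positive. Profiles
with this property are known to be constant (see \cite{CH24}); we include the
short argument. We have
$$\Delta z-\frac y2\cdot\nabla z+p\Bigl(v^{p-1}-\frac1{p-1}\Bigr)z=0.$$
Multiplying by $\varrho\varphi^2/z$, where $\varrho:=e^{-|y|^2/4}$ and
$\varphi\in C^1_c(\R^N)$, and integrating by parts, we get
$$
p\int_{\R^N}\Bigl(v^{p-1}-\frac1{p-1}\Bigr)\varphi^2\varrho\,dy
\le\int_{\R^N}|\nabla\varphi|^2\varrho\,dy .
$$
Interior estimates for $u$ show that $\nabla v$ is bounded, so a cutoff allows
us to take $\varphi=v$. By \eqref{eq-v}, the left-hand side then equals
$p\int|\nabla v|^2\varrho\,dy$. Since $p>1$, it follows that $\nabla v\equiv0$.
\end{proof}

%-----------------------------------------------------------------
\end{document}
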